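\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand\ps[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ritt matrices and the Gauss--Seidel method]{Ritt matrices and backward stability of the Gauss--Seidel method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a real symmetric positive definite $n\times n$ matrix, and apply the Gauss--Seidel method to $Ax=b$ in floating point arithmetic with unit roundoff $u$. Wo\'zniakowski showed in 1978 that the method is backward stable when $A$ has Young's Property~A. We remove this hypothesis. If $A$ has at most $m$ non-zero entries per row and is not numerically singular, the limiting backward error is at most $512m^3nu$, independently of the condition number and the starting vector. The result extends to successive over-relaxation, with optimal dependence on the relaxation parameter. For the zero starting vector we also bound the backward error after $k$ sweeps by $O(k^{-1}+u)$; up to a number of sweeps of order $u^{-1}$, this holds for arbitrary semidefinite systems with positive diagonal. For non-symmetric diagonally dominant matrices the Gauss--Seidel method is not backward stable, but we prove that any fixed under-relaxation makes it so. The proofs rest on a characterisation of backward stability by Ritt's resolvent condition.
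\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Gauss--Seidel method solves a linear system $Ax=b$ by enforcing its equations one at a time. It is among the oldest iterative methods, and it remains in use as a multigrid smoother, as cyclic coordinate descent in optimisation, and in computations with Markov chains. Given a real $n\times n$ matrix $A$ and a parameter $\omega$, a \emph{sweep} of successive over-relaxation (SOR) overwrites a vector $y$ by means of the assignments
\begin{equation}\label{sweep}
y_i\leftarrow(1-\omega)y_i+\frac{\omega}{a_{ii}}\Big(b_i-\sum_{j\ne i}a_{ij}y_j\Big),\quad i=1,\dotsc,n.
\end{equation}
The Gauss--Seidel method is the case $\omega=1$. If $A$ is symmetric positive definite and $0<\omega<2$, then in exact arithmetic the iterates converge to $A^{-1}b$.

Now let $x_k$ be the vector obtained after $k$ sweeps in floating point arithmetic with unit roundoff $u$. Its quality is measured by the \emph{backward error}
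$$\eta(y)=\min\Big\{\frac{\|E\|}{\|A\|}:(A+E)y=b\Big\}=\frac{\|b-Ay\|}{\|A\|\,\|y\|}.$$
We call the method \emph{backward stable} on a class of matrices if there is a constant $C$, depending only on $\omega$ and, polynomially, on $n$, such that
\begin{equation}\label{bs}
\limsup_{k\to\infty}\eta(x_k)\le Cu
\end{equation}
for all $b\ne0$, all $x_0$ and all $A$ in the class with $2C\cond(A)u\le1$. The last condition excludes numerically singular matrices, as is also done for Cholesky factorisation. The difficulty in proving \eqref{bs} is that the iteration may need about $\cond(A)$ sweeps to damp a rounding error, while new errors are made in every sweep.

Rounding errors in SOR were studied in a statistical model by Lynn \cite{Ly64}. Wo\'zniakowski \cite{Wo78} proved that the Gauss--Seidel method is backward stable (`well-behaved') for positive definite matrices with Property~A, that is, matrices whose graph is bipartite. Higham and Knight treated semidefinite matrices with Property~A in \cite{HK93b}. In \cite{HK93a} they analysed a general iteration $Mx_{k+1}=Nx_k+b$ and bounded its limiting residual in terms of the size of the computed iterates and the series
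\begin{equation}\label{HK}
\sum_{k=0}^\infty|H^k(I-H)|,\qquad H=NM^{-1};
\end{equation}
see also \cite[Chapter~17]{Hi02}, and \cite{BR15} for inexact implementations. They estimate \eqref{HK} by diagonalising $H$. This introduces the condition number of a basis of eigenvectors, which for the Gauss--Seidel method can be arbitrarily large, if such a basis exists at all. Arguments based on the decrease of the energy, such as those of Bollen \cite{Bo84} for the Gauss--Southwell and gradient methods, produce \emph{some} iterate with a small residual but do not keep the residual from rising again. To our knowledge it has remained open whether \eqref{bs} holds for all positive definite matrices. The closely related Kaczmarz method does suffer from numerical instabilities \cite{DENX26}.

We answer this question affirmatively. Theorem~\ref{thm:main} shows that SOR satisfies \eqref{bs} on every symmetric positive definite matrix, with
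$$C=\frac{512\,m^3n}{\omega(2-\omega)},$$
where $m$ is the largest number of non-zero entries in a row. Nothing is assumed about the graph of $A$, the eigenvectors of $H$ or the computed iterates. The dependence on $\omega$ is optimal, and for fixed $m$ and $\omega$ the factor $n$ can be traded for a logarithm of the condition number.

The theorem also covers finite $k$. Derezi\'nski, Nakatsukasa and Rebrova \cite{DNR26} recently showed that, in exact arithmetic, Richardson's iteration has backward error at most $1/k$ after $k$ steps on any positive semidefinite system, and they proposed extending their results to finite precision. We obtain a bound of order $k^{-1}+u$ for SOR in floating point arithmetic, and a corresponding bound for Richardson's iteration. Finally, Theorem~\ref{thm:dd} establishes \eqref{bs} for all real diagonally dominant matrices when $0<\omega<1$. This fails for $\omega=1$ already when $n=3$.

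The proofs replace diagonalisation by a resolvent estimate. Up to a factor of order $n$, the series \eqref{HK} has the size of the constant in Ritt's resolvent condition for $H$. That constant can be bounded by locating the numerical range of the pencil $M-zN$.

{\bf Organisation of the paper.}
Section~\ref{sec:ritt} relates Ritt's condition to the stability of a general stationary iteration. Section~\ref{sec:res} verifies the condition for positive semidefinite and for diagonally dominant matrices. Section~\ref{sec:main} contains the main theorems and examples showing their sharpness.

{\bf Notation.}
Linear systems and their iterates are real, but matrices are regarded as acting on $\CC^n$. The symbol $\|\cdot\|$ stands for the Euclidean norm and the induced matrix norm, and $\cond(A)=\|A\|\|A^{-1}\|$. Any norm involving the inverse of a singular matrix is read as $\infty$. Absolute values of vectors and matrices, and inequalities between them, are entrywise. The trace norm is the sum of the singular values, and $\DD$ is the open unit disc. We use the standard model of arithmetic \cite[Section~2.2]{Hi02}: the data are floating point numbers, and each operation returns the exact result multiplied by $1+\delta$ for some $|\delta|\le u$. Overflow and underflow are excluded.

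\section{Ritt matrices and perturbed iterations}\label{sec:ritt}

This section concerns arbitrary matrices. For $T\in\CC^{n\times n}$ let
$$K(T)=\sup_{z\in\DD}|1-z|\,\|(I-zT)^{-1}\|,\qquad V(T)=\sum_{k=0}^\infty\|T^k(I-T)\|.$$
Thus $K(T)\ge1$, and $K(T)$ is the best constant $K$ in the condition
\begin{equation}\label{ritt}
\|(\lambda-T)^{-1}\|\le\frac{K}{|\lambda-1|},\quad|\lambda|>1,
\end{equation}
of Ritt \cite{Ri53}. The two quantities are linked by the expansion
\begin{equation}\label{Phi}
\Phi(z):=(1-z)(I-zT)^{-1}=I-\sum_{k=0}^\infty z^{k+1}T^k(I-T),\quad z\in\DD,
\end{equation}
which is valid when the spectral radius of $T$ is at most $1$. Put $p_0=0$ and $p_k(\lambda)=1+\lambda+\dots+\lambda^{k-1}$ for $k\ge1$. Part (a) of the following lemma is a quantitative form of well-known facts \cite{ER02,Ly99,NZ99}. We include its proof because the same argument gives part (b).

\begin{lem}\label{lem:ritt}
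Suppose that $K(T)\le K<\infty$.
\begin{enumerate}[(a)]
\item For $k\ge0$ we have $\|T^k\|\le3K^2$ and $\|T^k(I-T)\|\le8K^2/(k+1)$.
\item For $k\ge1$, $0\le j\le k$ and $v\in\CC^n$ we have
$$\max\big\{k\|T^kv\|,\ \|p_j(T)v\|\big\}\le39K^3\|p_k(T)v\|.$$
\end{enumerate}
\end{lem}

\begin{proof}
For $0<t<1$ and $z\in\DD$ we have $t|1-z|\le|1-tz|$, so $K(tT)\le K/t$. Letting $t\to1$, we may assume that the spectrum of $T$ lies in $\DD$.

Cauchy's formula for $(I-zT)^{-2}=\sum_{k\ge0}(k+1)z^kT^k$ gives
$$(k+1)\|T^k\|\le\frac{K^2}{2\pi r^k}\int_0^{2\pi}\frac{\dd\phi}{|1-re^{\ii\phi}|^2}=\frac{K^2}{r^k(1-r^2)},\quad0<r<1.$$
For $k\ge1$ the choice $r^2=k/(k+2)$ yields $\|T^k\|\le eK^2$.

Next consider the Stolz domain $\Omega=\{\lambda:|1-\lambda|<4K(1-|\lambda|)\}$. It is convex, it contains $0$, and its closure meets the unit circle only at $1$. Suppose that $|\lambda|\le1$ and $\lambda\notin\Omega$, and let $\zeta=\lambda/|\lambda|$. Then $|\lambda-\zeta|\le|1-\lambda|/(4K)$, so $|1-\zeta|\ge\frac34|1-\lambda|$. By \eqref{ritt} and continuity,
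$$\|(\lambda-T)v\|\ge\Big(\frac{|1-\zeta|}{K}-|\lambda-\zeta|\Big)\|v\|\ge\frac{|1-\lambda|}{2K}\|v\|,\quad v\in\CC^n.$$
Hence the spectrum of $T$ lies in $\Omega$, and $\|(1-\lambda)(\lambda-T)^{-1}\|\le2K$ on $\partial\Omega$. For $0<s<1$ the set $\{\lambda\in\partial\Omega:|\lambda|>s\}$ is part of the boundary of a convex subset of the disc with centre $1$ and radius $4K(1-s)$. Its length is therefore at most $8\pi K(1-s)$, and
$$\int_{\partial\Omega}|\lambda|^\ell\,|\dd\lambda|\le8\pi K\int_0^1\ell s^{\ell-1}(1-s)\,\dd s=\frac{8\pi K}{\ell+1},\quad\ell\ge1.$$
The final bound also holds for $\ell=0$. So if $g$ is holomorphic near $\overline\Omega$, Cauchy's formula gives
\begin{equation}\label{calc}
\|T^\ell(I-T)g(T)\|\le\frac{8K^2}{\ell+1}\sup_\Omega|g|,\quad\ell\ge0.
\end{equation}
Taking $g=1$ completes the proof of (a).

The polynomial $p_k$ has no zero in $\overline\Omega$, and
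$$\frac1{p_k(\lambda)}=\frac1k+(1-\lambda)g(\lambda),\qquad g=\frac{p_0+\dots+p_{k-1}}{kp_k}.$$
For $\lambda\in\Omega$ and $i\le k$ we have
$$|1-\lambda||p_i(\lambda)|\le4K(1-|\lambda|^i)\le4K|1-\lambda^k|=4K|1-\lambda||p_k(\lambda)|,$$
so $|g|\le4K$ on $\Omega$. By (a) and \eqref{calc},
$$\|T^\ell p_k(T)^{-1}\|\le\frac{3K^2}{k}+\frac{32K^3}{\ell+1}\le\frac{35K^3}{k},\quad\ell\ge k.$$
The identity $p_j=(1-\lambda^j)p_k+\lambda^kp_j$ now gives $\|p_j(T)p_k(T)^{-1}\|\le1+3K^2+35K^3$, and (b) follows.
\end{proof}

The bound in part (a) just fails to be summable. The next theorem gives two ways of closing this gap. The first uses the method by which Boyd and Doyle \cite{BD87} bound the peak gain of a linear system in terms of its Hankel singular values.

\begin{thm}\label{thm:var}
Every $T\in\CC^{n\times n}$ satisfies
\begin{equation}\label{KV}
K(T)-1\le V(T)\le2nK(T).
\end{equation}
Moreover, if $K(T)\le K<\infty$ and $\|(I-T)^{-1}\|\le R<\infty$, then
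\begin{equation}\label{Vlog}
V(T)\le8K^2\log(240K^2R).
\end{equation}
\end{thm}

\begin{proof}
If $V(T)<\infty$ then $T$ is power-bounded, and the first inequality follows from \eqref{Phi}. Suppose that $K(T)<\infty$, fix $q\ge1$, and form the block Hankel matrix
$$\Gamma=\big(T^{j+\ell}(I-T)\big)_{0\le j,\ell\le q}.$$
It is the product of the block column $(T^j)_j$ and the block row $(T^\ell(I-T))_\ell$, so its rank is at most $n$. Given $v_\ell,w_j\in\CC^n$, let $v(\phi)=\sum_\ell e^{-\ii\ell\phi}v_\ell$ and $w(\phi)=\sum_je^{\ii(j+1)\phi}w_j$. For $0<r<1$, \eqref{Phi} gives
$$\sum_{j,\ell}r^{j+\ell+1}\ps{T^{j+\ell}(I-T)v_\ell}{w_j}=-\frac1{2\pi}\int_0^{2\pi}\ps{\Phi(re^{\ii\phi})v(\phi)}{w(\phi)}\,\dd\phi.$$
Using the Cauchy--Schwarz inequality and Parseval's identity, and letting $r\to1$, we obtain $\|\Gamma\|\le K(T)$. Thus $\Gamma$ has trace norm at most $nK(T)$.

The trace norm of a block matrix is at least the sum of the trace norms of any blocks lying in distinct block rows and distinct block columns. The blocks of $\Gamma$ in positions $(j,j)$ are $T^{2j}(I-T)$, and those in positions $(j,j+1)$ are $T^{2j+1}(I-T)$. Adding the two resulting estimates and letting $q\to\infty$ proves \eqref{KV}.

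For \eqref{Vlog}, write $T^k(I-T)=(I-T)^{-1}\,T^i(I-T)\,T^j(I-T)$ with $i=\lfloor k/2\rfloor$ and $j=\lceil k/2\rceil$. Lemma~\ref{lem:ritt}(a) gives
$$\|T^k(I-T)\|\le\min\Big\{\frac{8K^2}{k+1},\ \frac{256K^4R}{(k+1)(k+2)}\Big\}.$$
The eigenvalues of $T$ lie in $\overline\DD$, so $R\ge1/2$. Let $q=\lfloor32K^2R\rfloor$, and use the first bound for $k<q$ and the second for $k\ge q$. This gives $V(T)\le8K^2(2+\log q)$, and \eqref{Vlog} follows because $32e^2<240$.
\end{proof}

\begin{rem}
The proof bounds the sum of the trace norms of the matrices $T^k(I-T)$. Since the norm of $|X|$ is at most the trace norm of $X$, the matrix \eqref{HK} of Higham and Knight has norm at most $2nK(H)$.
\end{rem}

We now turn to iterations. Let $A=M-N$ with $M$ invertible and $\|M\|\le\mu$, let $b\ne0$, and put $G=M^{-1}N$ and $H=NM^{-1}$. Given $\eps>0$, we call $(x_k)$ an \emph{$\eps$-orbit} if
\begin{equation}\label{orbit}
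Mx_{k+1}=Nx_k+b+\xi_k,\qquad\|\xi_k\|\le\eps\mu\max\{\|x_k\|,\|x_{k+1}\|\},
\end{equation}
for all $k\ge0$. The permitted errors grow with the iterates, so the size of the iterates has to be controlled along with the residual.

\begin{thm}\label{thm:gen}
Suppose that $V(H)\le V$, where $0<V<\infty$, and let $\theta=\eps\mu V\|A^{-1}\|$. Let $(x_k)$ be an $\eps$-orbit.
\begin{enumerate}[(a)]
\item If $\theta\le1/4$ and $x_*=A^{-1}b$, then
$$\limsup_{k\to\infty}\frac{\|b-Ax_k\|}{\|x_k\|}\le2\eps\mu V,\qquad\limsup_{k\to\infty}\frac{\|x_k-x_*\|}{\|x_*\|}\le2\theta.$$
\item Suppose that $x_0=0$, $K(G)\le K$ and $\mu\|M^{-1}\|\le K$. If $k\ge1$ and $\min\{\theta,3K^3k\eps\}\le1/(100K^3)$, then
$$\|b-Ax_k\|\le80K^3\mu\Big(\frac1k+\eps V_k\Big)\|x_k\|,$$
where $V_k=\sum_{j<k}\|H^j(I-H)\|\le V$. Here $A$ may be singular.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\tilde x_k)$ be the unperturbed iterates with $\tilde x_0=x_0$, and put $d_k=x_k-\tilde x_k$ and $s_k=\max_{j\le k}\|x_j\|$. Since $AG=HA$ and $AM^{-1}=I-H$, we have, as in \cite{HK93a},
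\begin{equation}\label{duhamel}
d_k=\sum_{j<k}G^jM^{-1}\xi_{k-1-j},\qquad Ad_k=\sum_{j<k}H^j(I-H)\xi_{k-1-j}.
\end{equation}
Hence $\|Ad_k\|\le\eps\mu V_ks_k$, and $\|d_k\|\le\theta s_k$ if $A$ is invertible.

(a) Here $I-H$ is invertible and $H^k(I-H)\to0$. So $H^k\to0$, $G^k\to0$ and $\tilde x_k\to x_*$. From $s_k\le\sup_j\|\tilde x_j\|+\theta s_k$ we see that $s=\limsup_k\|x_k\|$ is finite. Since $V(H)<\infty$, the second identity in \eqref{duhamel} gives
$$\limsup_{k\to\infty}\|b-Ax_k\|\le\eps\mu Vs,\qquad\limsup_{k\to\infty}\|x_k-x_*\|\le\theta s.$$
Therefore $(1-\theta)s\le\|x_*\|\le(1+\theta)s$. In particular $0<s\le2\|x_*\|$, and $\liminf_k\|x_k\|\ge\|x_*\|-\theta s\ge s/2$. Both claims follow.

(b) With $c=M^{-1}b$ we have $\tilde x_j=p_j(G)c$ and $b-A\tilde x_k=MG^kc$. By Lemma~\ref{lem:ritt}(b),
$$\max_{j\le k}\|\tilde x_j\|\le39K^3\|\tilde x_k\|,\qquad\|b-A\tilde x_k\|\le\frac{39K^3\mu}{k}\|\tilde x_k\|.$$
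Lemma~\ref{lem:ritt}(a) and \eqref{duhamel} give $\|d_j\|\le3K^3j\eps s_j$. Whichever term attains the minimum in the hypothesis, it follows that $\|d_j\|\le s_k/(100K^3)$ for all $j\le k$. Thus $s_k\le39K^3\|\tilde x_k\|+s_k/100$, so $s_k\le40K^3\|\tilde x_k\|$. This implies that $\|d_k\|\le\frac25\|\tilde x_k\|$, and hence that $\|\tilde x_k\|\le2\|x_k\|$. It remains to insert these bounds into $\|b-Ax_k\|\le\|b-A\tilde x_k\|+\eps\mu V_ks_k$.
\end{proof}

In the model \eqref{orbit}, a bound on $K(H)$ is also necessary.

\begin{cor}\label{cor:char}
Suppose that $G$ has spectral radius less than $1$. Let $C_*$ be the infimum of the constants $C$ such that, for all sufficiently small $\eps>0$, every $\eps$-orbit satisfies $\limsup_k\|b-Ax_k\|/\|x_k\|\le C\eps\mu$. Then
$$\tfrac16\big(K(H)-1\big)\le C_*\le4nK(H).$$
\end{cor}

\begin{proof}
The upper bound follows from Theorems~\ref{thm:var} and~\ref{thm:gen}(a). For the lower bound, let $C$ be an admissible constant, let $|z|=1$, and let $v\in\CC^n$ be a unit vector. Put $\rho=\eps\mu\|x_*\|/2$. Start from $x_0=x_*$, and take either $\xi_k=\rho\re(z^{-k}v)$ for all $k$ or $\xi_k=\rho\im(z^{-k}v)$ for all $k$. For small $\eps$, \eqref{duhamel} gives $\|x_k-x_*\|\le\|x_*\|/2$ for all $k$. Both sequences are then $\eps$-orbits, and both satisfy $\limsup_k\|b-Ax_k\|\le3C\rho$. Combining them in \eqref{duhamel}, we find that $\|\sum_{j\ge0}z^jH^j(I-H)v\|\le6C$. By \eqref{Phi} and the maximum principle, $K(H)\le1+6C$.
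\end{proof}

\section{Numerical ranges and resolvent estimates}\label{sec:res}

The hypotheses on $G$, $H$ and $M^{-1}$ in Theorem~\ref{thm:gen} all follow from a single estimate, namely
\begin{equation}\label{pencil}
|1-z|\,\|v\|\le\beta\|(M-zN)v\|,\quad z\in\DD,\ v\in\CC^n.
\end{equation}
Indeed, $(I-zG)^{-1}=(M-zN)^{-1}M$ and $(I-zH)^{-1}=M(M-zN)^{-1}$, so \eqref{pencil} implies that
\begin{equation}\label{three}
\max\big\{K(G),\,K(H),\,\mu\|M^{-1}\|\big\}\le\beta\mu.
\end{equation}
In this section we prove \eqref{pencil} for two classes of splittings, with $\beta$ independent of the condition number.

If $A$ is positive definite, the Gauss--Seidel matrix $G$ is a product of projections which are orthogonal for the inner product $\ps{Av}{w}$. Such products are known to satisfy Ritt's condition, even in an unconditional form, because their numerical ranges lie in Stolz domains \cite{BS16,Cr08,DD99}. Those estimates hold in the energy norm, and converting them to the Euclidean norm costs a factor $\cond(A)^{1/2}$. We avoid this loss by applying the numerical range technique to $M-zN$ instead of $G$. The hypothesis of the first result is the classical Householder--John condition for convergence.

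\begin{prp}\label{prp:psd}
Suppose that $A=M-N$ is symmetric positive semidefinite and that $\ps{(M+M^*-A)v}{v}\ge\tau\|v\|^2$ for some $\tau>0$ and all $v\in\CC^n$. Then \eqref{pencil} holds with $\beta=2/\tau$.
\end{prp}

\begin{proof}
We have $M-zN=(1-z)M+zA$, and $\re\frac{z}{1-z}>-\frac12$ for $z\in\DD$. Hence
$$\re\frac{\ps{(M-zN)v}{v}}{1-z}\ge\re\ps{Mv}{v}-\frac12\ps{Av}{v}\ge\frac\tau2\|v\|^2,$$
and the Cauchy--Schwarz inequality gives the result.
\end{proof}

Without symmetry we work with a weighted inner product. The weights may be very uneven, so a further step is needed to return to the Euclidean norm. Two known ideas enter the proof. One is that a decomposition into cycles of bounded length yields a sector condition; see for instance \cite{Ma06}. The other is Ostrowski's observation \cite{Os52} that each column of the inverse of a matrix dominant by rows is largest on the diagonal.

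\begin{prp}\label{prp:dd}
Let $B=B_1+B_2$, where $B_1$ and $B_2$ are real $n\times n$ matrices with disjoint supports. Suppose that all row sums, or all column sums, of $|B|$ are at most $1$. Let $\alpha>0$, $M=(1+\alpha)I-B_1$ and $N=\alpha I+B_2$. Then \eqref{pencil} holds with $\beta=23n^2/\alpha$.
\end{prp}

\begin{proof}
By transposition and continuity we may assume that all row sums of $|B|$ are less than $1$. Define the positive row vector $\varpi=(1,\dotsc,1)\sum_{k\ge0}|B|^k$ and the inner product $\ps{v}{v'}_\varpi=\sum_i\varpi_iv_i\overline{v_i'}$. For $1\le i,j\le n$ put
$$w_{ij}=\varpi_i|B_{ij}|,\qquad w_{i0}=\varpi_i-\sum_{j=1}^nw_{ij},\qquad w_{0j}=1,\qquad w_{00}=0.$$
This is a non-negative flow on $\{0,\dotsc,n\}$. At each vertex $i\ge1$ the inflow and the outflow both equal $\varpi_i$, so the flow is balanced at $0$ as well. Hence $w$ is a non-negative linear combination of indicator functions of simple directed cycles, each of length at most $n+1$.

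Let $\sigma_{ij}=-1$ if $i,j\ge1$ and $B_{ij}<0$, and let $\sigma_{ij}=1$ otherwise. Fix $v\in\CC^n$ with $\ps vv_\varpi=1$, and set $v_0=0$. Then
$$a:=\ps{(I-B)v}{v}_\varpi=\sum_{i,j=0}^nw_{ij}(v_i-\sigma_{ij}v_j)\overline{v_i}.$$
A cycle of length $\ell$ contributes a non-negative multiple of $\ps{(I-P)y}{y}$ to this sum, where $y\in\CC^\ell$ is the restriction of $v$ to the cycle and $P$ is a signed cyclic permutation matrix. Since $P$ is unitary, $2\re\ps{(I-P)y}{y}=\|(I-P)y\|^2$. Since also $P^{2\ell}=I$, the numerical range of $I-P$ lies in the sector $|\im\lambda|\le\cot(\pi/(2\ell))\re\lambda$. As $\cot(\pi/(2n+2))\le n$, summing over the cycles gives
\begin{equation}\label{sector}
2\re a=\sum_{i,j=0}^nw_{ij}|v_i-\sigma_{ij}v_j|^2,\qquad|\im a|\le n\re a.
\end{equation}
Let $J$ be the support of $B_2$, and write $\ps{B_2v}{v}_\varpi=p+q$ with
$$p=\sum_{(i,j)\in J}w_{ij}|v_i|^2,\qquad q=\sum_{(i,j)\in J}w_{ij}(\sigma_{ij}v_j-v_i)\overline{v_i}.$$
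By \eqref{sector} and the Cauchy--Schwarz inequality, $|q|^2\le2p\re a$.

Fix $z\in\DD$, and let $Q=M-zN=I-B+(1-z)N$ and $\nu=(1+n^2)^{1/2}$. Then
$$\ps{Qv}{v}_\varpi=h+(1-z)q,\qquad h=a+(1-z)(\alpha+p).$$
Since $\re(1-z)>0$, we have $|h|\ge\re a$. By \eqref{sector}, the angle between the two summands of $h$ is at most $\pi/2+\arctan n$, so also $|h|\ge|1-z|(\alpha+p)/\nu$. Consequently $|(1-z)q|^2\le2\nu|1-z||h|^2$. If $|1-z|\le1/(8\nu)$, it follows that
$$|\ps{Qv}{v}_\varpi|\ge\frac{|h|}{2}\ge\frac{\alpha|1-z|}{2\nu}.$$
If $|1-z|>1/(8\nu)$, we write instead $Q=(1+\alpha(1-z))I-(B_1+zB_2)$. Since $|\ps{(B_1+zB_2)v}{v}_\varpi|\le\sum_{i,j}w_{ij}|v_i||v_j|\le1$, we obtain
$$\re\ps{Qv}{v}_\varpi\ge\alpha\re(1-z)\ge\frac{\alpha|1-z|^2}{2}\ge\frac{\alpha|1-z|}{16\nu}.$$
In either case $Q$ is invertible, and the weighted norm of $Q^{-1}$ is at most $16\nu/(\alpha|1-z|)$. The standard basis vectors $e_j$ are orthogonal for the weighted inner product, so the diagonal entries of $Q^{-1}$ obey the same bound.

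Finally, let $f=Q^{-1}e_j$. For $i\ne j$,
$$|f_i|\le|1+\alpha(1-z)||f_i|=\big|\big((B_1+zB_2)f\big)_i\big|<\max_\ell|f_\ell|,$$
so the maximum is attained at $j$. Thus every entry of $Q^{-1}$ has modulus at most $16\nu/(\alpha|1-z|)$. Hence $|1-z|\|Q^{-1}\|\le16n\nu/\alpha\le23n^2/\alpha$.
\end{proof}

\section{Backward stability of the Gauss--Seidel method}\label{sec:main}

Throughout this section $A$ is a real $n\times n$ matrix with at most $m$ non-zero entries in each row, and $b\ne0$. The diagonal part $D$ of $A$ is invertible, and $L$ is the strictly lower triangular part. The SOR method corresponds to the splitting $M=\omega^{-1}D+L$, $N=M-A$. The \emph{damped Jacobi method}, in which all right-hand sides in \eqref{sweep} are evaluated before $y$ is changed, corresponds to $M=\omega^{-1}D$. We first record the standard analysis of one sweep, arranged so that $b$ is not perturbed.

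\begin{lem}\label{lem:round}
Suppose that $56mu\le1$. For either method, and any order of summation, the computed iterates satisfy
\begin{equation}\label{round}
Mx_{k+1}=Nx_k+b+\xi_k,\qquad|\xi_k|\le8mu\big(|M||x_{k+1}|+|N||x_k|\big).
\end{equation}
\end{lem}

\begin{proof}
In \eqref{sweep} the term $(1-\omega)y_i$ passes through at most $3$ roundings, the term $b_i$ through at most $m+2$, and each non-zero term $a_{ij}y_j$ through at most $m+3$. Multiply the resulting equation by $a_{ii}/\omega$ and divide it by the rounding factors attached to $b_i$. Every other term, including the new value of $y_i$, then carries at most $2m+5\le7m$ factors $(1+\delta)^{\pm1}$ with $|\delta|\le u$. Such a product differs from $1$ by at most $7mu/(1-7mu)\le8mu$; see \cite[Lemma~3.1]{Hi02}.
\end{proof}

If $D_1$ and $D_2$ are invertible diagonal matrices, then \eqref{round} is preserved when $A$, $b$, $x_k$ and $\xi_k$ are replaced by $D_1AD_2$, $D_1b$, $D_2^{-1}x_k$ and $D_1\xi_k$. We may therefore rescale the system in the analysis without changing the computation. If, after rescaling, $|M|$ and $|N|$ have norm at most $\mu$, then the rescaled iterates form an $\eps$-orbit with $\eps=16mu$.

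For positive semidefinite $A$ we state the result in terms of
$$\eta_D(y)=\frac{\|D^{-1/2}(b-Ay)\|}{\|D^{1/2}y\|},\qquad\kappa=\|D^{1/2}A^{-1}D^{1/2}\|\ge1.$$
Since $\|D\|\le\|A\|$, we have $\eta\le\eta_D$ and $\kappa\le\cond(A)$. The following theorem, which is our main result, therefore contains \eqref{bs}.

\begin{thm}\label{thm:main}
Let $A$ be symmetric positive semidefinite with positive diagonal, let $0<\omega<2$, and let $(x_k)$ be the computed SOR iterates. Put
$$K=\frac{4m}{2-\omega},\qquad C_1=\frac{2^9m^3}{\omega(2-\omega)},\qquad C_2=\frac{2^{13}m^4}{\omega(2-\omega)^2},$$
and $C=\min\{C_1n,\ C_2\log(C_2\kappa)\}$.
\begin{enumerate}[(a)]
\item If $2C\kappa u\le1$ and $x_*=A^{-1}b$, then for every starting vector
$$\limsup_{k\to\infty}\eta_D(x_k)\le Cu,\qquad\limsup_{k\to\infty}\frac{\|D^{1/2}(x_k-x_*)\|}{\|D^{1/2}x_*\|}\le C\kappa u.$$
\item If $x_0=0$, then
\begin{equation}\label{rate}
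\eta_D(x_k)\le40K^3\Big(\frac{4m}{\omega k}+Cu\Big)
\end{equation}
for $1\le k\le(4800mK^6u)^{-1}$, even if the system is singular or inconsistent. If moreover $50K^3C\kappa u\le1$, then \eqref{rate} holds for all $k\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case the hypotheses imply that $56mu\le1$, so Lemma~\ref{lem:round} applies. Rescaling with $D_1=D_2=D^{-1/2}$, we may assume that $D=I$. Then $\kappa=\|A^{-1}\|$ and $\eta_D(y)=\|b-Ay\|/\|y\|$.

By semidefiniteness, $|a_{ij}|\le1$. Each row and each column of $L$ has at most $m-1$ non-zero entries, so $|L|$ has norm at most $m-1$. Hence $|M|$ and $|N|$ have norm at most $\omega^{-1}+m-1\le\mu$, where $\mu=2m/\omega$. Thus $(x_k)$ is an $\eps$-orbit with $\eps=16mu$.

Since $M+M^*-A=\omega^{-1}(2-\omega)I$, Proposition~\ref{prp:psd} gives \eqref{pencil} with $\beta=2\omega/(2-\omega)$. So \eqref{three} holds with $\beta\mu=K$. Furthermore $\|(I-H)^{-1}\|=\|MA^{-1}\|\le\mu\kappa$ and $240K^2\mu\kappa\le C_2\kappa$. Theorem~\ref{thm:var} now gives
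$$V(H)\le V:=\min\big\{2nK,\ 8K^2\log(C_2\kappa)\big\}=\frac{\omega C}{64m^2}.$$
In the notation of Theorem~\ref{thm:gen} we therefore have $\eps\mu V=Cu/2$ and $\theta=C\kappa u/2$. With these values, parts (a) and (b) of that theorem give the two assertions.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item Any $y\ne0$ solves a system $(A+E)y=b$ with $\|D^{-1/2}ED^{-1/2}\|=\eta_D(y)$, and then $|E_{ij}|\le\eta_D(y)(a_{ii}a_{jj})^{1/2}$. So the perturbation has the same scale-invariant form as for Cholesky factorisation; compare \cite[Chapter~10]{Hi02}.
\item Consider Richardson's iteration $x_{k+1}=x_k+t(b-Ax_k)$ with $x_0=0$, where $A$ is symmetric positive semidefinite and $0<t\le\|A\|^{-1}$. Here $M=t^{-1}I$, and Proposition~\ref{prp:psd} gives \eqref{three} with $\mu=t^{-1}$ and $\beta\mu=2$. Counting roundings as in Lemma~\ref{lem:round} gives $|\xi_k|\le8mu(\mu|x_{k+1}|+\mu|x_k|+|A||x_k|)$. Since $|A|$ has norm at most $m^{1/2}\|A\|$, we may take $\eps=24m^{3/2}u$. Theorem~\ref{thm:gen}(b) and Lemma~\ref{lem:ritt}(a) yield
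$$\eta(x_k)\le\frac{640}{t\|A\|}\Big(\frac1k+32\eps(1+\log k)\Big),\quad1\le k\le\frac1{19200\,\eps}.$$
This is a finite precision version of \cite[Theorem~3.3]{DNR26}.
\item We have not optimised the numerical constants or the powers of $m$ and $n$. For numerically singular matrices we make no claim beyond the range of $k$ in Theorem~\ref{thm:main}(b).
\end{enumerate}
\end{rem}

Recall that $A$ is \emph{diagonally dominant by rows} if $\sum_{j\ne i}|a_{ij}|\le|a_{ii}|$ for all $i$, and \emph{by columns} if its transpose is dominant by rows. The next result requires neither symmetry, nor a sign pattern, nor any margin of dominance.

\begin{thm}\label{thm:dd}
Let $A$ be diagonally dominant by rows or by columns, let $0<\omega<1$, and put
$$C=\frac{5888\,mn^4}{\omega(1-\omega)}.$$
If $2C\cond(A)u\le1$, then for every starting vector the computed iterates of SOR, and those of the damped Jacobi method, satisfy $\limsup_{k\to\infty}\eta(x_k)\le Cu$.
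\end{thm}

\begin{proof}
Rescale $A$ to $D^{-1}A$ in the case of rows and to $AD^{-1}$ in the case of columns. The inverse of the rescaled matrix has norm at most $\cond(A)$, and the rescaled splitting has the form required in Proposition~\ref{prp:dd} with $\alpha=(1-\omega)/\omega$. The matrices $B_1$ and $B_2$ have Frobenius norm at most $n^{1/2}$, so we may take $\mu=2n^{1/2}/\omega$ and $\eps=16mu$. By \eqref{three} and \eqref{KV},
$$V(H)\le V:=2n\beta\mu=\frac{92n^{7/2}}{1-\omega}.$$
Thus $2\eps\mu V=Cu$ and $\theta\le1/4$. By Theorem~\ref{thm:gen}(a), the limit superior of $\|D^{-1}(b-Ax_k)\|/\|x_k\|$ in the first case, and of $\|b-Ax_k\|/\|Dx_k\|$ in the second, is at most $Cu$. Both quotients are at least $\eta(x_k)$, because $\|D\|\le\|A\|$.
\end{proof}

The examples below show that the factor $1/(\omega(2-\omega))$ in Theorem~\ref{thm:main} has the right order and that Theorem~\ref{thm:dd} does not extend to $\omega=1$. They use actual rounding, rather than errors which the model merely allows.

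\begin{prp}\label{prp:sharp}
Consider binary arithmetic with rounding to nearest, and let $\delta$ be a power of $2$ with $8u\le\delta\le1/4$.
\begin{enumerate}[(a)]
\item Let $n=1$, $A=1$ and $\omega\in\{\delta,2-\delta\}$. There exist $b$ and $x_0$ such that the computed SOR iterates satisfy $\eta(x_k)\ge u/(4\omega(2-\omega))$ for all $k$.
\item There exist a $3\times3$ matrix $A$, diagonally dominant by rows and by columns and with $\cond(A)\le6/\delta$, and vectors $b$ and $x_0$ such that the computed Gauss--Seidel iterates satisfy $\eta(x_k)\ge u/(6\delta)$ for all $k$.
\end{enumerate}
\end{prp}

\begin{proof}
The floating point numbers in $[1,2]$ are the multiples of $2u$, and those in $[2,4]$ are the multiples of $4u$. Let $c=3/2$, $d=u/(2\delta)\in[2u,1/16]$ and $c_\pm=c\pm d$. Then $1-\delta$, $\delta c$ and $3-\delta c$ are floating point numbers, as are $c_\pm$ and $c_\pm-\delta c$, which lie in $(1,2)$. Since $(1-\delta)c_\pm=c_\pm-\delta c\mp u/2$, the rounded product is
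$$\fl\big((1-\delta)c_\pm\big)=c_\pm-\delta c.$$

(a) Take $b=c$ and $x_0=c_+$. For $\omega=\delta$ a sweep fixes $c_\pm$. For $\omega=2-\delta$ it maps $c_\pm$ to $-(c_\pm-\delta c)+(3-\delta c)=c_\mp$. Hence $\eta(x_k)\ge d/2=u/(4\delta)$, and $\delta\le\omega(2-\omega)$.

(b) Take
$$A=\begin{pmatrix}1&-(1-\delta)&0\\0&1&-1\\-1&0&1\end{pmatrix},\qquad b=\begin{pmatrix}\delta c\\0\\0\end{pmatrix},\qquad x_0=\begin{pmatrix}c_+\\c_-\\c_+\end{pmatrix}.$$
Then $\|A\|\le2$ and the entries of $A^{-1}$ lie in $[0,1/\delta]$, so $\cond(A)\le6/\delta$. A sweep maps $(c_\pm,c_\mp,c_\pm)$ to $(c_\mp,c_\pm,c_\mp)$. The second component of the residual therefore always has modulus $2d$, while $\|x_k\|\le3$. Thus $\eta(x_k)\ge d/3$.
\end{proof}

We end by specialising Theorem~\ref{thm:main} to $\omega=1$.

\begin{cor}
The Gauss--Seidel method is backward stable on the class of all real symmetric positive definite matrices, with $C=512m^3n$ in \eqref{bs}. Moreover, there is an absolute constant $c$ such that, for every symmetric positive semidefinite $A$ with positive diagonal and every $b\ne0$, the iterates computed from $x_0=0$ satisfy
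$$\eta(x_k)\le cm^6\Big(\frac1k+nu\Big)$$
whenever $k\ge1$ and $cm^7u\min\{k,\,n\cond(A)\}\le1$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BS16}
C.~Badea and D.~Seifert.
Ritt operators and convergence in the method of alternating projections.
{\em J. Approx. Theory}, 205:133--148, 2016.

\bibitem{BR15}
Z.-Z. Bai and M.~Rozlo\v{z}n\'{\i}k.
On the numerical behavior of matrix splitting iteration methods for solving linear systems.
{\em SIAM J. Numer. Anal.}, 53:1716--1737, 2015.

\bibitem{Bo84}
J.A.M. Bollen.
Numerical stability of descent methods for solving linear equations.
{\em Numer. Math.}, 43:361--377, 1984.

\bibitem{BD87}
S.~Boyd and J.~Doyle.
Comparison of peak and RMS gains for discrete-time systems.
{\em Systems Control Lett.}, 9:1--6, 1987.

\bibitem{Cr08}
M.~Crouzeix.
A functional calculus based on the numerical range: applications.
{\em Linear Multilinear Algebra}, 56:81--103, 2008.

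\bibitem{DD99}
B.~Delyon and F.~Delyon.
Generalization of von Neumann's spectral sets and integral representation of operators.
{\em Bull. Soc. Math. France}, 127:25--41, 1999.

\bibitem{DENX26}
M.~Derezi\'nski, E.N. Epperly, D.~Needell, and A.~Xue.
Numerical instabilities in the Kaczmarz method and stabilization by iterative refinement.
Preprint, arXiv:2605.17185, 2026.

\bibitem{DNR26}
M.~Derezi\'nski, Y.~Nakatsukasa, and E.~Rebrova.
Towards universal convergence of backward error in linear system solvers.
Preprint, arXiv:2604.16075, 2026.

\bibitem{ER02}
O.~El-Fallah and T.~Ransford.
Extremal growth of powers of operators satisfying resolvent conditions of Kreiss--Ritt type.
{\em J. Funct. Anal.}, 196:135--154, 2002.

\bibitem{Hi02}
N.J. Higham.
{\em Accuracy and stability of numerical algorithms}.
SIAM, Philadelphia, second edition, 2002.

\bibitem{HK93a}
N.J. Higham and P.A. Knight.
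Componentwise error analysis for stationary iterative methods.
In C.D. Meyer and R.J. Plemmons, editors, {\em Linear algebra, Markov chains, and queueing models}, pages 29--46. Springer, New York, 1993.

\bibitem{HK93b}
N.J. Higham and P.A. Knight.
Finite precision behavior of stationary iteration for solving singular systems.
{\em Linear Algebra Appl.}, 192:165--186, 1993.

\bibitem{Ly64}
M.S. Lynn.
On the round-off error in the method of successive over-relaxation.
{\em Math. Comp.}, 18:36--49, 1964.

\bibitem{Ly99}
Yu. Lyubich.
Spectral localization, power boundedness and invariant subspaces under Ritt's type condition.
{\em Studia Math.}, 134:153--167, 1999.

\bibitem{Ma06}
P.~Mathieu.
Carne--Varopoulos bounds for centered random walks.
{\em Ann. Probab.}, 34:987--1011, 2006.

\bibitem{NZ99}
B.~Nagy and J.~Zem\'anek.
A resolvent condition implying power boundedness.
{\em Studia Math.}, 134:143--151, 1999.

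\bibitem{Os52}
A.M. Ostrowski.
Note on bounds for determinants with dominant principal diagonal.
{\em Proc. Amer. Math. Soc.}, 3:26--30, 1952.

\bibitem{Ri53}
R.K. Ritt.
A condition that $\lim_{n\to\infty}n^{-1}T^n=0$.
{\em Proc. Amer. Math. Soc.}, 4:898--899, 1953.

\bibitem{Wo78}
H.~Wo\'zniakowski.
Round-off error analysis of iterations for large linear systems.
{\em Numer. Math.}, 30:301--314, 1978.

\end{thebibliography}

\end{document}
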